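\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{remark}
\newtheorem{theo}{\textbf{Theorem}}
\newtheorem{remark}{\textbf{Remark}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{coro}{\textbf{Corollary}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{ex}{\textbf{Example}}
\newcommand{\Arb}{\mathscr{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inv}{\langle -1\rangle}

\begin{document}
\title{A sharp threshold for the differential algebraicity of the generating series of an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The antipode of the natural Hopf algebra of a set operad inverts its generating series. We determine up to which arity a Gr\"obner basis forces that series, and its inverse, to satisfy an algebraic differential equation. For every binary operad with a quadratic Gr\"obner basis we obtain a matrix Riccati equation, which proves the differential algebraicity conjectured by Khoroshkin and Piontkovski. In the opposite direction, we attach to each directed graph a cancellative set operad with ternary generators and a quadratic Gr\"obner basis, and we decide for which graphs its series is differentially algebraic. For almost all graphs it is not, and two generators suffice. The conjecture that finitely generated Koszul operads have differentially algebraic series is therefore false, even for PBW set operads. A binary variant gives the threshold: a Gr\"obner basis in arities at most three always yields a differential equation, and one in arity four need not. Our main tool is that dividing by $n!$ the Taylor coefficients of a meromorphic function with infinitely many poles always produces a differentially transcendental series. The same method proves that the exponential generating series of the permutations avoiding the consecutive pattern $1423$ is differentially transcendental.
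\end{abstract}

Keywords: operads, species, Gr\"obner bases, antipodes, differential transcendence.

\section{Introduction}

Since the work of Joyal \cite{Joyal}, a guiding principle of enumeration has been that a finite description of a family of structures should translate into an equation for its generating series. Set operads given by finitely many generators and relations are a natural place to test that principle.

A set operad also carries a recipe for inverting its series. For cancellative operads the inverse is obtained by M\"obius inversion \cite{MY}. M\'endez and Liendo \cite{ML} obtained it for every set operad from the antipode of the natural Hopf algebra, as a signed sum over enriched Schr\"oder trees, and pointed out that the same trees underlie Koszul duality. In the classical cases the resulting series are familiar ones: $e^x-1$ and $\log(1+x)$, or the series of rooted trees and $xe^{-x}$. This leads to the question of which series can occur when the operad is Koszul, or has a finite Gr\"obner basis.

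A finite Gr\"obner basis gives a rational series for associative algebras \cite{Govorov}, and an algebraic series for non-symmetric operads \cite{KP}. For symmetric operads, Khoroshkin and Piontkovski \cite{KP} proposed the class of differentially algebraic series. They proved that an operad with a finite Gr\"obner basis has such a series when its leading monomials are {\em shuffle regular}, that is, closed under all the relabellings of the leaves that preserve their planar shape. They conjectured the same conclusion for every binary operad with a quadratic Gr\"obner basis. A second conjecture, which goes back to their paper and is stated in \cite[Conjecture 3.1]{Laubie}, asserts it for every finitely generated Koszul operad. Laubie \cite{Laubie} verified it for the set operads generated by one binary operation.

In this article we prove the first of these statements and disprove the second. A binary operad with a quadratic Gr\"obner basis is governed by an explicit matrix Riccati equation (Theorem \ref{riccati}). On the other hand, there are cancellative set operads with two ternary generators and a quadratic Gr\"obner basis whose series satisfy no algebraic differential equation. They are operads of enriched rooted trees, of the kind studied in \cite{MY,Mendez,ML}. They belong to a family indexed by directed graphs, in which we determine all the differentially algebraic members (Theorem \ref{main}). A parallel family of binary set operads has Gr\"obner bases in arity four. Hence three is the largest arity up to which a Gr\"obner basis guarantees a differential equation (Corollary \ref{threshold}).

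Two further proposals of \cite[Section 4]{KP} are not decided here. The first conjecture was formulated there in the stronger form that some shuffle regular operad has the same series; our proof is direct and does not construct one. Nor do we address the informal expectation about generic presentations.

The negative results rest on a criterion of differential transcendence for sums of exponentials whose real exponents accumulate (Proposition \ref{criterion}). It follows the line of Ostrowski's theorem on Dirichlet series \cite{Ostrowski} and of the work of Grigoriev and Singer on formal series with real exponents \cite{GS}. In the last section we apply it to the permutations avoiding the consecutive pattern $1423$, and settle a question left open by Di Vizio, Fernandes and Mishna \cite{DFM}.

\section{Set operads and Gr\"obner bases}

We use the notation of \cite{BLL,ML} for species. Let $\KK$ be a field of characteristic zero. By an {\em operad} we mean a finitely generated symmetric operad $P$ of $\KK$-vector spaces with $P[\emptyset]=0$ and $P[1]=\KK$. A set operad is identified with its linearization. The generating series of $P$ is
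$$P(x)=\sum_{n\geq 1}\dim P[n]\frac{x^n}{n!}.$$
A set operad with product $\eta$ is {\em cancellative} if $\eta(a,m)=\eta(a,m')$ implies $m=m'$, for every assembly $a$.

Let $(M,\nu)$ be a set monoid, that is, a monoid for the product of species. Recall that $\Arb_M=X.M(\Arb_M)$ is the species of rooted trees with an $M$-structure on the fiber (set of sons) of each vertex. It is a set operad \cite{MY,ML}. The product of an assembly $\{T_B\}_{B\in\pi}$ and a tree $T'$ on $\pi$ joins the roots of the trees $T_B$ according to $T'$. The root of $T_B$ receives the structure $\nu(m,m')$, where $m$ is its structure in $T_B$ and $m'$ is the structure of $B$ in $T'$. The implicit equation gives the substitutional inverse
\begin{equation}\label{lagrange}
\Arb_M(x)^{\inv}=\frac{x}{M(x)}.
\end{equation}

We now recall the Gr\"obner bases of Dotsenko and Khoroshkin \cite{DK}. The free operad on a species $G=G_{2^+}$ is the species $\CF_G=X+G(\CF_G)$ of $G$-enriched Schr\"oder trees. When the leaves are linearly ordered, we order any family of disjoint subtrees by their smallest leaves. The structure at a vertex with $k$ sons then becomes an element of $G[k]$. Fix a basis of each $G[k]$. The trees decorated with basis elements are the {\em monomials}, and their number of leaves is their {\em arity}.

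A connected set of internal vertices of a monomial forms a smaller monomial, called a {\em divisor}. Its leaves are the subtrees that hang from that set, ordered as above. A total order on the monomials of each arity is {\em admissible} if replacing a divisor by a smaller monomial of the same arity always makes a monomial smaller. An example is the path-lexicographic order of \cite{DK}.

\begin{defi}
Let $P=\CF_G/I$, and fix an admissible order. Given a set $\mathcal{G}$ of elements of $I$, a monomial is {\em normal} if none of its divisors is the leading (largest) monomial of an element of $\mathcal{G}$. The set $\mathcal{G}$ is a {\em Gr\"obner basis} if the normal monomials form a basis of $P$. It is {\em quadratic} if all the monomials occurring in it have two internal vertices. An operad with a quadratic Gr\"obner basis is called {\em PBW}.
\end{defi}

Every PBW operad is Koszul \cite{Hoffbeck,DK}.

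\subsection{Generating series and the antipode}

A series $f\in\CC[[x]]$ is {\em differentially algebraic} (D-algebraic) if $Q(x,f,f',\dots,f^{(r)})=0$ for some nonzero polynomial $Q$. Otherwise it is {\em D-transcendental}. Equivalently, $f$ is D-algebraic when the field $\CC(x,f,f',\dots)$ has finite transcendence degree over $\CC$. We shall use the following standard consequences.
\begin{enumerate}
\item D-algebraic series are closed under the arithmetic operations, differentiation, integration, substitution and substitutional inversion, whenever these are defined.
\item If $f(x^2)$ is D-algebraic, so is $f(x)$.
\item A solution of a nonzero algebraic differential equation with D-algebraic coefficients is D-algebraic.
\end{enumerate}

Let $P$ be a set operad. Its natural Hopf algebra $\CN_P$ has a generator $t_{\tau(m)}$ for each isomorphism type $\tau(m)$ of $P$-structures. Let $S$ be its antipode, and $\zeta$ the algebra map sending every generator to $1$. By \cite[Corollary 1]{ML},
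\begin{equation}\label{antipode}
P^{\zeta\circ S}(x):=\sum_{n\geq 1}\sum_{m\in P[n]}\zeta(S(t_{\tau(m)}))\frac{x^n}{n!}=P(x)^{\inv}.
\end{equation}
When $P$ is cancellative, $\zeta\circ S$ is the M\"obius function of the associated posets. By Eq. (\ref{antipode}), $P^{\zeta\circ S}(x)$ is D-algebraic if and only if $P(x)$ is. All our results on set operads therefore hold for both series.

\section{The operad of an exchange monoid}

Consider a finite alphabet in which each letter has a finite nonempty list of {\em slots}. A {\em labelled word} on a set $V$ is a word together with a bijection from its slots to $V$.

An {\em exchange rule} is a word $u$ of length at least two, with one marked slot in its first letter and one in its last letter. Each occurrence of $u$ as a factor of a word {\em links} the two corresponding slots of that word.

\begin{defi}
Take a finite set of exchange rules such that, in every word, each slot is linked to at most one slot on its left and at most one on its right. The links then split the slots of a word into {\em chains} running from left to right. Let $M[V]$ be the set of labelled words on $V$, modulo the permutations of the labels inside each chain. With the product induced by concatenation, $M$ is called an {\em exchange monoid}.
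\end{defi}

The product is well defined because the links of a factor are links of the whole word. Clearly,
\begin{equation}\label{chains}
M(x)=\sum_{w}\ \prod_{C}\frac{x^{|C|}}{|C|!},
\end{equation}
where $w$ runs over the words and $C$ over the chains of $w$.

\begin{prop}\label{groebner}
Let $M$ be an exchange monoid. Then $\Arb_M$ is a cancellative set operad, generated by one operation of arity $k+1$ for each letter with $k$ slots. It has a finite Gr\"obner basis, whose elements are differences of two monomials attached to the exchange rules. For a rule with $\ell$ letters and $s$ slots, these monomials have $\ell$ internal vertices and arity $s+1$.
\end{prop}

\begin{proof}
Whether two slots are linked depends only on the factor that they delimit. Hence the chains of a factor are its nonempty intersections with the chains of the whole word. From $m$ and $\nu(m,m')$ we therefore recover the word of $m'$ and, by deleting the labels of $m$, the set of labels of each of its chains. So $M$ is left cancellative. In a product $\eta(a,T')$ of $\Arb_M$, the edges of $T'$ are those between the roots of the trees in $a$, and the structures on its fibers are recovered by cancellation in $M$. Thus $\Arb_M$ is cancellative.

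Let $G$ be the species of labelled letters, so that $L(G)$ is the monoid of labelled words. In a tree of $\CF_{X.G}$, each internal vertex carries a letter, has one preferred son, and has one further son in each slot. Contract each maximal path of preferred sons to the leaf at its end, and record its letters, reading from that leaf towards the root. This is the bijection $\phi:\CF_{X.G}\rightarrow\Arb_{L(G)}$ of \cite{EM,ML}. Grafting a tree at a leaf concatenates the words, so $\phi$ is a morphism of operads. We get a surjective morphism $\CF_{X.G}\rightarrow\Arb_M$.

For a rule $u$, take a tree whose internal vertices form a single path of preferred sons with word $u$, with any labelling of the leaves. Subtract from it the tree obtained by exchanging the leaves in the two marked slots. These differences form a finite subset $\mathcal{G}$ of the kernel.

Order the monomials of arity $n$ lexicographically by the sequence of depths of the leaves $1,\dots,n$, and break ties by a fixed admissible order. Replacing a divisor changes the depths of all the leaves of its $i$-th hanging subtree by the same amount, and changes no other depths. The first leaf whose depth changes, if there is one, is the smallest leaf of the first subtree for which that amount is not zero. So this order is admissible.

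The two monomials of an element of $\mathcal{G}$ differ in depth exactly at the exchanged leaves. The leading one has the smaller of these leaves in the deeper slot, which is the left one. Compare the sons of a vertex of a rooted tree by the smallest labels of their subtrees. A monomial $T$ is then normal if and only if, in the word of every fiber of $\phi(T)$, the sons decrease from left to right along each chain. Every structure of $\Arb_M$ has exactly one such representative. Hence $\mathcal{G}$ is a Gr\"obner basis.
\end{proof}

\subsection{Examples}

\begin{ex}
For one letter $a$ with one slot and the rule $aa$, we get the monoid $E$ of sets, and $\Arb_E$ is the NAP operad.
\end{ex}

\begin{ex}\label{ternary}
Let $\Gamma$ be a directed graph on $d\geq 1$ vertices, with loops allowed and no multiple edges. Take its vertices as letters, each with two slots. In every factor $ab$ link the two first slots. If $(a,b)$ is an edge, link also the two second slots. We denote this monoid by $M_\Gamma$. By Proposition \ref{groebner}, $\Arb_{M_\Gamma}$ is a cancellative PBW set operad. It has $d$ ternary generators, subject to
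\begin{align*}
b(a(x,y,z),y',z')&=b(a(x,y',z),y,z')&&\text{for all }a,b,\\
b(a(x,y,z),y',z')&=b(a(x,y,z'),y',z)&&\text{for every edge }(a,b).
\end{align*}

Let $\omega_n$ be the number of walks with $n$ vertices in $\Gamma$, with $\omega_0=1$, and put
$$\Omega_\Gamma(x)=\sum_{n\geq 0}(-1)^n\omega_n\frac{x^n}{n!}.$$
The {\em runs} of a word are its maximal factors that are walks. Let $b_n$ be the sum, over the words of length $n$, of $1/(r_1!r_2!\cdots)$, where $r_1,r_2,\dots$ are the lengths of the runs.

Then $n!\,b_n$ counts the pairs of a word $a_1\cdots a_n$ and a permutation $\sigma$ of $[n]$ having no position $i$ where $(a_i,a_{i+1})$ is an edge and $\sigma_i<\sigma_{i+1}$. We apply inclusion--exclusion, as in \cite{CSV}. Marking some of those positions, each with a sign $-1$, cuts the pair into walks with increasing labels, a walk with $n$ vertices having sign $(-1)^{n-1}$. Hence
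\begin{equation}\label{runs}
\sum_{n\geq 0}b_nx^n=\frac{1}{\Omega_\Gamma(x)}.
\end{equation}
In a word of $M_\Gamma$ the first slots form one chain, and the second slots form one chain for each run. By Eq. (\ref{chains}),
\begin{equation}\label{MB}
M_\Gamma(x)=B_\Gamma(x^2),\qquad\text{where }\ B_\Gamma(x)=\sum_{n\geq 0}b_n\frac{x^n}{n!}.
\end{equation}

For one vertex with a loop we get the Bessel series $\sum x^{2n}/n!^2$, whose inversion is treated by Koszul duality in \cite{Mendez}. For the graph $\Gamma_2$ consisting of two vertices with a loop at each, $\Omega_{\Gamma_2}(x)=2e^{-x}-1$, and
$$\Arb_{M_{\Gamma_2}}(x)=x+12\frac{x^3}{3!}+1140\frac{x^5}{5!}+295960\frac{x^7}{7!}+\cdots.$$
\end{ex}

\begin{ex}\label{binary}
Now take as letters the vertices of $\Gamma$ and one more letter $\ast$, each with a single slot. Link the first and last slots of every factor $\ast a\ast$ with $a$ a vertex, and of every factor $a\ast b$ with $(a,b)$ an edge. We denote this monoid by $N_\Gamma$. The cancellative set operad $\Arb_{N_\Gamma}$ has $d+1$ binary generators and a Gr\"obner basis in arity four.

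Call a word {\em alternating} if stars and vertices alternate in it. Its chains are the set of its stars and the runs of its subword of vertices. Let $H(x)=\int_0^xB_\Gamma$. The nonempty alternating words contribute to Eq. (\ref{chains}) the series
\begin{equation}\label{abc}
\begin{aligned}
\alpha&=\sum_{n\geq0}b_n\frac{x^{2n+1}}{(n+1)!}=\frac{H(x^2)}{x},\\
\beta&=\sum_{n\geq1}b_n\frac{x^{2n}}{n!}=H'(x^2)-1,\\
\gamma&=\sum_{n\geq0}b_{n+1}\frac{x^{2n+1}}{n!}=xH''(x^2),
\end{aligned}
\end{equation}
according to whether they have a star at both ends, at one prescribed end only, or at neither end.

Any word splits into maximal alternating factors, and no link joins two of them. At each junction the two letters are both stars or both vertices. Let $K=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right)$. The words with $k\geq1$ factors contribute the sum of the entries of $K^k$, and therefore
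\begin{equation}\label{NH}
N_\Gamma(x)+1=\frac{2-\alpha-\gamma+2\beta}{(1-\alpha)(1-\gamma)-\beta^2}.
\end{equation}
\end{ex}

\section{The general formula for binary operads}

Let $1,\dots,d$ index a basis of binary generators. For each ordered pair $a,b$ there are three monomials with root $a$ and one further internal vertex $b$. We describe a set of {\em allowed} monomials of this kind by three $d\times d$ matrices of zeros and ones:
\begin{align*}
\mathbf{D}_{ab}=1&\iff a(b(1,2),3)\text{ is allowed},\\
\mathbf{A}_{ab}=1&\iff a(b(1,3),2)\text{ is allowed},\\
\mathbf{R}_{ab}=1&\iff a(1,b(2,3))\text{ is allowed}.
\end{align*}
Call a binary monomial normal if all its divisors with two internal vertices are allowed, and let $f(x)$ be the exponential generating series of the normal monomials. The series of a binary PBW operad $P$ is of this form, with $d=\dim P[2]$. Shuffle regularity is the special case $\mathbf{D}=\mathbf{A}$.

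The proof below cuts a sequence at its smallest label, as in Andr\'e's enumeration of alternating permutations \cite{Andre}. Matrix Riccati equations were used for the enumeration of permutations in \cite{CGJN}.

\begin{theo}\label{riccati}
We have $f'=1+\sum_{a,b}W_{ab}$, where $W$ is the $d\times d$ matrix of power series determined by $W(0)=0$ and
\begin{equation}\label{ric}
W'=(I+W\mathbf{D})\,Z\,(I+\mathbf{A}W),
\end{equation}
$Z$ being the diagonal matrix with entries $Z_{aa}=1+\sum_{b,c}\mathbf{R}_{ab}W_{bc}$. In particular, the generating series of every binary PBW operad is D-algebraic, of order at most $d^2+1$.
\end{theo}

\begin{proof}
In a monomial with at least two leaves, follow the path from the root to the smallest leaf. Let $a_1,\dots,a_k$ be the decorations along it, and $T_i$ the subtree hanging from its $i$-th vertex. The divisor formed by the vertices $i$ and $i+1$ of the path is $a_i(a_{i+1}(1,2),3)$ if $\min T_i>\min T_{i+1}$, and $a_i(a_{i+1}(1,3),2)$ otherwise. If $T_i$ has a root decorated by $b$, that root and the vertex $i$ form the divisor $a_i(1,b(2,3))$. So the monomial is normal if and only if
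\begin{enumerate}
\item each $T_i$ is a leaf, or a normal monomial whose root $b$ satisfies $\mathbf{R}_{a_ib}=1$;
\item for $i<k$, we have $\mathbf{D}_{a_ia_{i+1}}=1$ when $\min T_i>\min T_{i+1}$, and $\mathbf{A}_{a_ia_{i+1}}=1$ otherwise.
\end{enumerate}
A {\em spine} on a linearly ordered set $V$ is a nonempty sequence of pairs $(a_i,T_i)$ satisfying these conditions, where the sets of leaves of the $T_i$ partition $V$. Let $W_{ab}$ be the exponential generating series of the spines with $a_1=a$ and $a_k=b$, and $y_a$ that of the normal monomials with root $a$. Deleting the smallest leaf gives $y_a'=\sum_bW_{ab}$. Since $f=x+\sum_ay_a$, the formula for $f'$ follows. The trees that can be paired with $a$ in a spine have series $z_a=x+\sum_b\mathbf{R}_{ab}y_b$, and $z_a'=Z_{aa}$.

Now take a spine counted by $W_{ab}$, and let $(c,T)$ be the pair that contains the smallest element of $V$. The part before this pair is either empty, and then $a=c$, or a spine from $a$ to some $e$ with $\mathbf{D}_{ec}=1$. The part after it is either empty, and then $c=b$, or a spine from some $e$ with $\mathbf{A}_{ce}=1$ to $b$. Because $T$ contains the smallest element, these conditions do not depend on how the other labels are distributed among the three parts. Hence
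$$W'_{ab}=\sum_c(I+W\mathbf{D})_{ac}\,z_c'\,(I+\mathbf{A}W)_{cb},$$
which is Eq. (\ref{ric}).

By that equation, the ring generated over $\mathbb{Q}$ by the $d^2$ series $W_{ab}$ is closed under differentiation. It contains the $d^2+1$ series $f',\dots,f^{(d^2+1)}$, which are therefore algebraically dependent.
\end{proof}

\begin{coro}\label{three}
An operad having a Gr\"obner basis in arities at most three has a D-algebraic generating series, whatever the arities of its generators.
\end{coro}

\begin{proof}
Each leading monomial is a generator or has two binary vertices. Discard the generators that are leading monomials. Let the polynomial $g(x)$ be the exponential generating series of the remaining generators of arity at least three, and let $f(x)$ be the series of the binary normal monomials.

A normal monomial has a maximal binary part at its root, possibly trivial. Each subtree hanging from it is a leaf, or a generator of arity at least three applied to normal monomials. Thus $P(x)=f(x+g(P(x)))$, and $P^{\inv}=f^{\inv}-g$ is D-algebraic by Theorem \ref{riccati}.
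\end{proof}

\begin{ex}
For $d=1$ and $(\mathbf{D},\mathbf{A},\mathbf{R})=(0,0,1)$, $(0,1,1)$, $(1,1,1)$, Eq. (\ref{ric}) reads $W'=(1+W)^j$ with $j=1,2,3$. We get $e^x-1$, $-\log(1-x)$ and $1-\sqrt{1-2x}$. These are the series of $\mathrm{Comm}$, of $\mathrm{Lie}$, and of the free operad on a commutative operation.
\end{ex}

\begin{remark}
It is conjectured in \cite[Conjecture 3.2]{Laubie}, and proved there for set operads, that order one suffices for Koszul operads generated by one binary operation. This fails for linear operads. Let $P$ be the operad of a Lie bracket and a commutative associative product with $[u,v]w=0$. It is generated by the single operation $uv+[u,v]$.

Its free algebra is the free Lie algebra on the underlying space of the free commutative algebra without unit, with the product extended by zero on brackets. So its series is $f=-\log(2-e^x)$. Take the quadratic Gr\"obner bases of $\mathrm{Lie}$ and $\mathrm{Comm}$, together with the monomials $[u,v]w$. The normal monomials are the normal Lie monomials in normal commutative monomials. They are also counted by $f$, so $P$ is PBW.

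Analytic continuation around $\log 2$ adds multiples of $2\pi i$ to $f$, and fixes $x$ and $f'=e^x/(2-e^x)$. As $x$ and $e^x$ are algebraically independent, so are $x$, $f$ and $f'$.
\end{remark}

\section{Differential transcendence}

\subsection{Accumulating exponents}

The {\em rate} of an entire function $f$ is
$$\rho(f)=\limsup_{t\rightarrow+\infty}\frac{\log|f(t)|}{t},$$
with $t$ real and $\rho(0)=-\infty$. For functions of rate less than $+\infty$ we have $\rho(f+g)\leq\max(\rho(f),\rho(g))$ and $\rho(fg)\leq\rho(f)+\rho(g)$.

For real $\lambda$, let $\CE_\lambda$ be the space of finite sums $\sum p_\alpha(t)e^{\alpha t}$, with polynomials $p_\alpha$ and $\re\alpha=\lambda$. It is closed under differentiation, and $\CE_\lambda\CE_\mu\subseteq\CE_{\lambda+\mu}$. A nonzero element of $\CE_\lambda$ has rate exactly $\lambda$. Indeed, it equals $e^{\lambda t}t^m(u(t)+o(1))$ for a nonzero trigonometric sum $u$, and the mean value of $|u|^2$ is positive.

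We say that $f$ has a {\em leading term} if there is a nonzero $g$ in some $\CE_\lambda$ with $\rho(f-g)<\lambda$. Then $\rho(f)=\lambda$, and in particular $f\neq 0$.

\begin{prop}\label{criterion}
Let $\Lambda$ be an infinite subset of the half-plane $\re\alpha>0$, with finitely many points in each half-plane $\re\alpha>\varepsilon$, $\varepsilon>0$. For $\alpha\in\Lambda$ let $p_\alpha$ be a nonzero polynomial. Let $f$ be entire, and suppose that there are arbitrarily small $\varepsilon>0$ for which
$$f(t)-\sum_{\alpha\in\Lambda,\ \re\alpha>\varepsilon}p_\alpha(t)e^{\alpha t}$$
and all its derivatives have rate at most $\varepsilon$. Then $f$ is D-transcendental.
\end{prop}

\begin{proof}
Let $\lambda_1>\lambda_2>\cdots$ be the real parts of the points of $\Lambda$. They are positive and tend to zero. Let $g_k\in\CE_{\lambda_k}$ be the sum of the terms with $\re\alpha=\lambda_k$. Put $f_k=g_1+\dots+g_{k-1}$ and $h_k=f-f_k$. Taking $\varepsilon<\lambda_k$ in the hypothesis, we get
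\begin{equation}\label{tails}
\rho(h_k^{(j)})\leq\lambda_k\qquad(k\geq1,\ j\geq0).
\end{equation}

For $Q\in\CC[t][y_0,\dots,y_r]$ write $Q[f]=Q(t,f,\dots,f^{(r)})$ and $Q_j=\partial Q/\partial y_j$. We prove the following assertion by induction on the total degree $m$ of $Q$ in the variables $y_j$:
\begin{quote}
If $Q\neq0$, then $Q[f]$ has a leading term, and $\rho(Q[f])>\rho(Q_j[f])$ for every $j$.
\end{quote}
This implies the proposition, and it is clear for $m=0$.

Let $m\geq1$ and $v=\max_j\rho(Q_j[f])$. By induction $v$ is finite. Let $c_j\in\CE_v$ be the leading term of $Q_j[f]$ if its rate is $v$, and $c_j=0$ otherwise. Applying the induction hypothesis to the successive partial derivatives of $Q$, we find $\delta>0$ such that
\begin{equation}\label{gap}
\rho(Q_j[f]-c_j)\leq v-\delta,\qquad \rho(\widetilde{Q}[f])\leq v-\delta,
\end{equation}
for every $j$ and every partial derivative $\widetilde{Q}$ of $Q$ of order at least two in the $y_j$.

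The operator $L=\sum_jc_j(d/dt)^j$ is not zero, so its kernel in the space of entire functions has dimension at most $r$. The $g_k$ are linearly independent. Hence $Lg_k$ is a nonzero element of $\CE_{v+\lambda_k}$ for all large $k$.

Expand $Q[f_k]=Q[f-h_k]$ by Taylor's formula at $f$, and use $h_k=g_k+h_{k+1}$. We obtain
$$Q[f]-Q[f_k]-Lg_k=Lh_{k+1}+\sum_j(Q_j[f]-c_j)h_k^{(j)}+R_k,$$
where $R_k$ is a linear combination of products of some $\widetilde{Q}[f]$ with at most $m$ factors $h_k^{(j)}$. By Eqs. (\ref{tails}) and (\ref{gap}), for large $k$,
\begin{equation}\label{error}
\rho\big(Q[f]-Q[f_k]-Lg_k\big)\leq\max(v+\lambda_{k+1},\,v-\delta+m\lambda_k)<v+\lambda_k.
\end{equation}

The function $Q[f_k]$ is a finite sum of elements of spaces $\CE_s$, where each $s$ is a sum of at most $m$ of the numbers $\lambda_1,\dots,\lambda_{k-1}$. Repetitions and the empty sum are allowed. We claim that $v+\lambda_k$ is not such a sum when $k$ is large.

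Otherwise $v+\lambda_k=\lambda_{i_1}+\dots+\lambda_{i_\ell}$ for infinitely many $k$, with $\ell\leq m$ and all the indices smaller than $k$. Pass to a subsequence on which $\ell$ is constant and each index either is constant or tends to infinity. In the limit, the terms with constant index add up to $v$. So $\lambda_k$ is the sum of the remaining terms. This is impossible, because $\lambda_k>0$ and each of those terms exceeds $\lambda_k$.

For large $k$, the component of $Q[f_k]+Lg_k$ in $\CE_{v+\lambda_k}$ is therefore $Lg_k\neq0$. By Eq. (\ref{error}), the highest nonzero component of $Q[f_k]+Lg_k$ is a leading term of $Q[f]$. Its rate is at least $v+\lambda_k>v$, which completes the induction.
\end{proof}

\begin{theo}\label{borel}
Let $F(x)=\sum_{n\geq0}a_nx^n$ be the Taylor series at $0$ of a meromorphic function on $\CC$ with infinitely many poles. Then $\widehat{F}(x)=\sum_{n\geq 0}a_nx^n/n!$ is D-transcendental.
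\end{theo}

\begin{proof}
After replacing $x$ by $i^kx$ for a suitable $k$, we may assume that infinitely many poles have positive real part. Let $\Lambda$ be the set of their reciprocals.

The principal part of $F$ at a pole $\xi$ has Taylor coefficients $q(n)\xi^{-n}$, for a nonzero polynomial $q$. Dividing them by $n!$ gives $q(t\frac{d}{dt})e^{t/\xi}$, which is a nonzero polynomial times $e^{t/\xi}$.

Choose $\varepsilon>0$ with no pole on the circle $|x|=1/\varepsilon$, and subtract from $F$ its principal parts at the finitely many poles inside. The remaining coefficients are $O(\varepsilon^n)$. Their contribution to $\widehat{F}(t)$, and to each of its derivatives, is $O(e^{\varepsilon t})$ for $t\geq0$. Every pole with $\re(1/\xi)>\varepsilon$ lies inside the circle, and the other poles inside contribute terms of rate at most $\varepsilon$. So Proposition \ref{criterion} applies.
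\end{proof}

\begin{remark}
Pak and Yeliussizov \cite{Pak} asked whether a sequence whose ordinary and exponential generating series are both D-algebraic must be P-recursive. By Theorem \ref{borel}, the ordinary series of a counterexample cannot be meromorphic on $\CC$ with infinitely many poles.
\end{remark}

\subsection{The operads \texorpdfstring{$\Arb_{M_\Gamma}$}{AM} and \texorpdfstring{$\Arb_{N_\Gamma}$}{AN}}

\begin{theo}\label{main}
For a directed graph $\Gamma$, the following conditions are equivalent.
\begin{enumerate}
\item The generating series of the ternary PBW set operad $\Arb_{M_\Gamma}$ is D-algebraic.
\item The generating series of the binary set operad $\Arb_{N_\Gamma}$ is D-algebraic.
\item $\Omega_\Gamma(x)=p(x)e^{-cx}$ for a polynomial $p$ and a constant $c$.
\end{enumerate}
They fail for $\Gamma_2$, and for every strongly connected graph with $d\geq2$ vertices and fewer than $d^2$ edges.
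\end{theo}

\begin{proof}
We show that each condition holds if and only if $B_\Gamma$ is D-algebraic. For the first one, this follows from Eqs. (\ref{lagrange}) and (\ref{MB}).

By Eq. (\ref{lagrange}), the second condition says that $N_\Gamma(x)$ is D-algebraic. If $B_\Gamma$ is D-algebraic, so is $N_\Gamma(x)$, by Eqs. (\ref{abc}) and (\ref{NH}). Conversely, let $h(x)=H(x^2)$. Then
$$\alpha=\frac{h}{x},\qquad\beta=\frac{h'}{2x}-1,\qquad\gamma=\frac{xh''-h'}{4x^2}.$$
Multiplying Eq. (\ref{NH}) by $4x^2$ times its denominator gives an algebraic differential equation for $h$, with coefficients in $\CC[x,N_\Gamma(x)]$. It is not zero, because the coefficient of $hh''$ is $N_\Gamma(x)+1$. So if $N_\Gamma(x)$ is D-algebraic, the same is true of $h$, $H$ and $B_\Gamma=H'$.

If the third condition holds, $1/\Omega_\Gamma$ satisfies a linear differential equation with polynomial coefficients. By Eq. (\ref{runs}), $b_n$ satisfies a linear recurrence with polynomial coefficients. So does $b_n/n!$, and $B_\Gamma$ is D-algebraic.

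Suppose that the third condition fails. Since $\omega_n\leq d^n$, the function $\Omega_\Gamma$ is entire of exponential type. By Hadamard's factorization theorem it has infinitely many zeros. Theorem \ref{borel}, applied to $F=1/\Omega_\Gamma$, shows that $B_\Gamma$ is D-transcendental.

The function $\Omega_{\Gamma_2}(x)=2e^{-x}-1$ has infinitely many zeros, so the conditions fail for $\Gamma_2$. Finally, let $\Gamma$ be strongly connected with $d\geq2$, and suppose that the third condition holds. Since $\omega_n>0$ for all $n$, we have $c\neq0$, and $\omega_n=q(n)c^n$ for a polynomial $q$ and all $n\geq0$. The adjacency matrix has a positive eigenvector, with eigenvalue $\kappa>0$, so $\omega_n$ lies between two positive multiples of $\kappa^n$. Hence $q$ is constant. From $\omega_0=1$ and $\omega_1=d$ we get $\omega_2=d^2$, and $\omega_2$ is the number of edges.
\end{proof}

The proportion of directed graphs on $d$ vertices that are strongly connected tends to $1$ as $d$ grows. Thus almost all the operads in both families have a D-transcendental series.

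\begin{coro}
There is a cancellative set operad $P$ with two ternary generators which is PBW, and hence Koszul, such that both its generating series $P(x)$ and its antipode series $P^{\zeta\circ S}(x)$ are D-transcendental.
\end{coro}

\begin{proof}
Take $P=\Arb_{M_{\Gamma_2}}$, and use Proposition \ref{groebner}, Theorem \ref{main} and Eq. (\ref{antipode}).
\end{proof}

\begin{coro}\label{threshold}
The operads having a Gr\"obner basis in arities at most $r$ all have D-algebraic generating series if and only if $r\leq3$. The same holds within the class of binary cancellative set operads.
\end{coro}

\begin{proof}
For $r\leq3$ this is Corollary \ref{three}. For $r\geq4$, take $\Arb_{N_{\Gamma_2}}$ in Example \ref{binary} and Theorem \ref{main}.
\end{proof}

\section{The consecutive pattern \texorpdfstring{$1423$}{1423}}

When the symmetric groups are forgotten, monoids become shuffle algebras. With one generator, normal words are then permutations avoiding consecutive patterns \cite{DK2}. We show that in this setting a single monomial relation is enough for D-transcendence.

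Let $C(x)$ be the exponential generating series of the permutations with no four consecutive entries in the relative order $1423$. Elizalde and Noy \cite{EN} proved that
\begin{equation}\label{cluster}
C(x)=\frac{1}{2-\widehat{T}(x)},\qquad T(x)=1+\frac{x}{1+x}\,T\!\left(\frac{x}{1+x^2}\right),
\end{equation}
where $T(x)=\sum s_nx^n$ and $\widehat{T}(x)=\sum s_nx^n/n!$. Beaton, Conway and Guttmann \cite{BCG} solved this equation by iteration, found infinitely many poles, and concluded that $T$ is not D-finite. It is shown in \cite{DFM} that $T$ is D-transcendental, and observed that this does not decide the question for $\widehat{T}$ or $C$. We take the iterated solution and its poles from \cite{BCG}, and prove the estimates that Proposition \ref{criterion} requires.

\begin{theo}
The series $C(x)$ is D-transcendental.
\end{theo}

\begin{proof}
Define rational functions of $w$ by
$$w_0=w,\qquad w_{k+1}=w_k+\frac{1}{w_k},\qquad\theta_j(w)=\prod_{k=0}^{j}\frac{1}{1-w_k}.$$
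At infinity, $\theta_j(w)=O(w^{-j-1})$. Iterating Eq. (\ref{cluster}) gives $T(-1/w)=1+\sum_{j\geq0}\theta_j(w)$, as formal series in $1/w$. We shall use
\begin{equation}\label{dynamics}
|w_{k+1}|^2\geq|w_k|^2-2,\qquad\re w_{k+1}=(1+|w_k|^{-2})\re w_k.
\end{equation}

Let $r_j=\sqrt{2j+9}$. For $|w|\geq r_j$ we have $|w_k|\geq3$ for all $k\leq j$, and so $|\theta_j(w)|\leq2^{-j-1}$. The function
$$u_j(t)=\frac{1}{2\pi i}\oint_{|w|=r_j}\theta_j(w)e^{wt}\,dw$$
is thus the sum of all the residues of $\theta_j(w)e^{wt}$, and $|u_j(t)|\leq r_j2^{-j-1}e^{r_j|t|}$. Hence $f=\sum_ju_j$ converges locally uniformly on $\CC$. The coefficient of $t^{n-1}/(n-1)!$ in $u_j$ is that of $w^{-n}$ in $\theta_j$. Therefore $f(t)=\frac{d}{dt}\big(\widehat{T}(-t)\big)$, and it suffices to prove that $f$ is D-transcendental.

Fix $\varepsilon>0$ and let $\re w\geq\varepsilon$. If $|w_k|<3$, Eq. (\ref{dynamics}) gives $|w_{k-\ell}|^2<9+2\ell$ for $\ell\leq k$, and then
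$$3>\re w_k\geq\varepsilon\prod_{\ell=1}^k\left(1+\frac{1}{9+2\ell}\right).$$
The product diverges. So there is $n_\varepsilon$ such that $|w_k|\geq3$ whenever $k\geq n_\varepsilon$ and $\re w\geq\varepsilon$. For $j\geq J\geq n_\varepsilon$, the rational function $\theta_j/\theta_J$ thus satisfies
\begin{equation}\label{ratio}
|(\theta_j/\theta_J)(w)|\leq2^{J-j}\qquad(\re w\geq\varepsilon).
\end{equation}
Consequently $\Theta=\sum_j\theta_j$ is meromorphic for $\re w>0$, and has finitely many poles in each half-plane $\re w\geq\varepsilon$. It satisfies
\begin{equation}\label{theta}
\Theta(w)=\frac{1+\Theta(w+1/w)}{1-w}.
\end{equation}

Let $\Lambda$ be its set of poles. The series $\Theta(5/2)$ is alternating, with terms strictly decreasing in absolute value, so it is not zero. By Eq. (\ref{theta}), $1+\Theta(2)=-\Theta(5/2)\neq0$, and hence $1\in\Lambda$. If $\alpha\in\Lambda$ and $\beta+1/\beta=\alpha$, then $0<\re\beta<\re\alpha$ by Eq. (\ref{dynamics}), and $\beta\in\Lambda$ by Eq. (\ref{theta}). So $\Lambda$ is infinite. For $\alpha\in\Lambda$, the residue of $\Theta(w)e^{wt}$ at $\alpha$ is $p_\alpha(t)e^{\alpha t}$, with $p_\alpha$ a nonzero polynomial.

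Now choose $\varepsilon$ so that the line $\re w=\varepsilon$ contains no pole of any $\theta_j$. This excludes only countably many values. Write $u_j=u_j^++u_j^-$, separating the residues to the right and to the left of the line. By Eq. (\ref{ratio}), the poles on the right lie in a finite set independent of $j$, and $\sum_j\theta_j$ converges uniformly on small circles around them. Hence
$$f(t)-\sum_{\alpha\in\Lambda,\ \re\alpha>\varepsilon}p_\alpha(t)e^{\alpha t}=\sum_ju_j^-(t),$$
with locally uniform convergence.

Fix $r\geq0$ and $J\geq\max(n_\varepsilon,r+1)$. For $j\geq J$ we have $w^r\theta_j(w)=O(w^{-2})$. For $t\geq0$, closing the contour to the left gives
$$(u_j^-)^{(r)}(t)=\frac{1}{2\pi i}\int_{\re w=\varepsilon}w^r\theta_j(w)e^{wt}\,dw.$$
By Eq. (\ref{ratio}), its absolute value is at most $c\,2^{-j}e^{\varepsilon t}$, with $c$ independent of $j$ and $t$. The finitely many functions $(u_j^-)^{(r)}$ with $j<J$ have rate less than $\varepsilon$. So every derivative of $\sum_ju_j^-$, including the function itself, has rate at most $\varepsilon$. Proposition \ref{criterion} finishes the proof.
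\end{proof}

\end{document}
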